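\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\C{{\mathbb C}}
\def\cbar{{\widehat{\C}}}

\title{Rational Schwarzian primitives by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cui, Gao, Rugh and Tan characterized the Schwarzian derivatives of rational maps by a determinant condition at the poles, and showed that the condition may be omitted at one double pole. We give a short algebraic proof of their theorem. The poles impose $N$ linear conditions on the polynomials of degree at most $N+1$, and the quotient of two independent solutions is the required map. The proof uses no existence or convergence theorem for differential equations, no monodromy, and no analysis of solutions at the exceptional pole.

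The same count also treats an exceptional pole of order three or four.
\end{abstract}

\section{Introduction}

The Schwarzian derivative of a non-constant meromorphic function $f$ is
$$S_f=\left(\frac{f''}{f'}\right)'-\frac12\left(\frac{f''}{f'}\right)^2 .$$
We use two classical properties of it, both checked by differentiation. For a M\"obius transformation $\gamma$,
\begin{equation}\label{mobius}
S_{\gamma\circ f}=S_f,\qquad S_{f\circ\gamma}=(S_f\circ\gamma)\cdot\gamma'^{\,2},
\end{equation}
so that a rational map $f$ defines a quadratic differential $S_f(z)dz^2$ on the sphere $\cbar$. Next, if $C\ne0$ is a constant, then
\begin{equation}\label{sturm}
f'=\frac{C}{y^2}\quad\Longrightarrow\quad S_f=-\frac{2y''}{y}.
\end{equation}

For an integer $d\ge2$, put $k_j=2j(j-d)$ and
$$M_d(a_1,\dots,a_d)=\begin{pmatrix}
a_1&k_1&0&\cdots&0\\
a_2&a_1&k_2&\cdots&0\\
\vdots&\vdots&\vdots&\ddots&\vdots\\
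a_{d-1}&a_{d-2}&a_{d-3}&\cdots&k_{d-1}\\
a_d&a_{d-1}&a_{d-2}&\cdots&a_1\end{pmatrix}.$$
The entry $a_d$ occurs once, with cofactor $\pm k_1\cdots k_{d-1}\neq0$. Hence the equation $\det M_d=0$ can be written as $a_d=Y_d(a_1,\dots,a_{d-1})$ for a polynomial $Y_d$. We say that $\phi(z)dz^2$, or simply $\phi$, satisfies the {\bf condition $(C_d)$} at $c\in\C$ if
\begin{equation}\label{cond}
(z-c)^2\phi(z)=\frac{1-d^2}{2}+a_1(z-c)+a_2(z-c)^2+\cdots,\qquad a_d=Y_d(a_1,\dots,a_{d-1}).
\end{equation}
At $\infty$ the condition is imposed on the differential written in the coordinate $1/z$.

Our purpose is to give a simple proof of the main theorem of \cite{CGRT}:

\begin{theorem}[Cui, Gao, Rugh and Tan]\label{main}
The following holds for every meromorphic quadratic differential $\phi(z)dz^2$ on $\cbar$.

{\rm(a)} Suppose that $\phi=S_f$ with $f$ rational. Then every pole of $\phi(z)dz^2$ is double, and $(C_{d_c})$ holds at each critical point $c\in\cbar$ of $f$, where $d_c$ is the local degree of $f$ at $c$.

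{\rm(b)} Suppose that at each pole $c$, with at most one exception, $(C_{d_c})$ holds for some integer $d_c\ge2$, and that the exceptional pole, if any, is double. Then $\phi=S_f$ for a rational map $f$, and a condition $(C_{d_c})$ holds at the exceptional pole as well. The poles are exactly the critical points of $f$, and $f$ has local degree $d_c$ at each pole $c$.
\end{theorem}

The difficulty lies in (b). The proof in \cite{CGRT} solves a linear differential equation by a power series at each pole and estimates the coefficients to obtain convergence. It then glues the local primitives by analytic continuation, and classifies the holonomy around an arbitrary double pole in order to extend the primitive to the exceptional one.

The shortest other route that we know goes through the theory of Fuchsian equations. For $d_c=2$ it is written out by Eremenko and Gabrielov \cite[Proposition 5]{EG}; compare with \cite{E} and \cite[Appendix A]{CW}, and see \cite[Chapter 6]{L} for meromorphic solvability with general $d_c$. This route has the same three analytic stages, each supplied by a classical result: the Frobenius theory, the monodromy theorem, and a theorem of Fuchs or Halphen controlling the solutions at $\infty$.

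The proof below has none of these stages. We keep only finitely many Taylor coefficients at each pole (Section 2) and interpolate them by polynomials (Section 3). The error in the differential equation is then a rational function without poles that vanishes at $\infty$, so it is zero. These two sections contain the whole proof, and rely on no result from the works cited.

The method also allows a weaker hypothesis at the exceptional pole. Placing that pole at $\infty$, we obtain in Section 4:

\begin{theorem}\label{four}
Let $\phi$ be a rational function satisfying a condition $(C_{d_c})$ at each of its poles $c\in\C$. Assume that $\phi(z)=-2\lambda^2+O(1/z)$ as $z\to\infty$ for some $\lambda\in\C$, that is, $\phi(z)dz^2$ has at worst a pole of order four at $\infty$.

{\rm(i)} If $\lambda=0$, then $\phi=S_f$ for a rational map $f$. In particular $\infty$ is neither a simple nor a triple pole of $\phi(z)dz^2$.

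{\rm(ii)} If $\lambda\ne0$, then $\phi=S_f$ with $f=e^{2\lambda z}p/q$ for some non-zero polynomials $p,q$.
\end{theorem}

Here too our contribution is the proof. When all $d_c=2$, the absence of a triple pole is contained in \cite[Proposition 6]{EG}. In the same case, Chen and Wu \cite[Proposition 1.2]{CW} prove (ii) for $\lambda>0$, using the spectrum of a Lax matrix and an analysis of the irregular singularity.

\section{Approximate local solution}

Let $\phi$ be meromorphic near $c\in\C$, and write
$$Hy=2y''+\phi y .$$
Fix an integer $d\ge2$, and set $t=z-c$ and $s=(1-d)/2$. For $v$ holomorphic near $c$, define
\begin{equation}\label{T}
Tv:=t^{1-s}H(t^sv)=2tv''+2(1-d)v'+av,\qquad\text{where } a=t\phi-\frac{1-d^2}{2t}.
\end{equation}
The last expression shows that the branch of $t^s$ is irrelevant.

\begin{lemma}\label{local}
The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\phi$ satisfies $(C_d)$ at $c$;
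\item[\rm(ii)] $Tg=O(t^d)$ for some $g$ holomorphic near $c$ with $g(c)\ne0$;
\item[\rm(iii)] $\phi-S_F=O(t^{d-1})$ for some $F$ holomorphic near $c$ with local degree $d$ at $c$.
\end{enumerate}
When they hold, every $v$ holomorphic near $c$ satisfies
\begin{equation}\label{ideal}
v=O(t^d)\quad\Longrightarrow\quad Tv=O(t^d).
\end{equation}
\end{lemma}

\begin{proof}
(i)$\Leftrightarrow$(ii). Each of the two statements forces $a$ to be holomorphic at $c$, the first by \eqref{cond} and the second by \eqref{T}. So we may assume that $a=a_1+a_2t+\cdots$. Then
$$T(t^j)=k_jt^{j-1}+a_1t^j+a_2t^{j+1}+\cdots,\qquad j\ge0 .$$
Since $k_d=0$, we get \eqref{ideal}. Thus $T$ acts on Taylor expansions modulo $t^d$, and its matrix in the basis $1,t,\dots,t^{d-1}$ is $M_d(a_1,\dots,a_d)$. This matrix is singular if and only if $Tg=O(t^d)$ for some holomorphic $g$ whose order of vanishing $j$ at $c$ is less than $d$. Such a $g$ must have $j=0$, for otherwise $k_j\neq0$ and $Tg$ has order exactly $j-1$.

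(ii)$\Leftrightarrow$(iii). Consider the relation $F'=t^{d-1}/g^2=(t^sg)^{-2}$. Each holomorphic $g$ with $g(c)\ne0$ gives, by integration, an $F$ of local degree $d$. Each such $F$ gives such a $g$, by taking a square root. By \eqref{sturm},
$$\phi-S_F=\frac{H(t^sg)}{t^sg}=\frac{Tg}{tg},$$
and the equivalence follows.
\end{proof}

\begin{corollary}\label{nec}
{\rm(1)} Let $f$ be a non-constant meromorphic function near $c\in\cbar$, with local degree $d$ at $c$. If $d=1$, then $S_f(z)dz^2$ is holomorphic at $c$. If $d\ge2$, it has a double pole at $c$ and satisfies $(C_d)$ there.

{\rm(2)} The condition $(C_d)$ on a quadratic differential is invariant under M\"obius changes of coordinate.
\end{corollary}

\begin{proof}
(1) By \eqref{mobius} we may assume that $c$ and $f(c)$ are finite, after passing to $f(1/z)$ if $c=\infty$ and to $1/f$ if $f(c)=\infty$. If $d=1$, then $f''/f'$ is holomorphic at $c$. If $d\ge2$, take $F=f$ in Lemma \ref{local} (iii).

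(2) Statement (iii) says that the differential $(\phi-S_F)dz^2$ vanishes to order at least $d-1$ at $c$. By \eqref{mobius}, this means the same in all M\"obius coordinates.
\end{proof}

\begin{remark}
The substitution $F'=t^{d-1}/g^2$, the operator $T$ and its matrix are those of \cite[Section 2]{CGRT}; that paper credits the determinant to R. Schaefke. There the equation $Tg=0$ is solved exactly. We solve it only modulo $t^d$, so that $g$ can be taken to be a polynomial of degree less than $d$.
\end{remark}

\section{Rational primitives, a global construction}

Let $\phi$ be a rational function and let $P$ be the set, possibly empty, of its poles in $\C$. Assume that a condition $(C_{d_c})$ holds at each $c\in P$, and set
$$W(z)=\prod_{c\in P}(z-c)^{d_c-1},\qquad N=\deg W=\sum_{c\in P}(d_c-1).$$

\begin{proposition}\label{global}
If $\phi(z)=O(z^{-2})$ as $z\to\infty$, then $\phi=S_{p/q}$ for two linearly independent polynomials $p,q$ of degree at most $N+1$.
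\end{proposition}

\begin{proof}
{\bf Step 1. The error term.} Let $w$ be a local branch of $W^{-1/2}$, and put $\rho=w'/w=-W'/(2W)$. For a polynomial $u$, set
\begin{equation}\label{R}
R_u:=w\,H(wu)=\frac{2u''+4\rho u'+(2\rho'+2\rho^2+\phi)u}{W}.
\end{equation}
This is a rational function, independent of the branch, whose finite poles lie in $P$. At $\infty$ we have $\rho=O(z^{-1})$ and $2\rho'+2\rho^2+\phi=O(z^{-2})$. So if $\deg u\le N+1$, the numerator is $O(z^{N-1})$ and $R_u(\infty)=0$.

\medskip
{\bf Step 2. Removing the poles.} Fix $c\in P$ and use the notation of Section 2 with $d=d_c$. Choose $g$ as in Lemma \ref{local} (ii), and write $w=t^sh$ with $h$ holomorphic near $c$. We impose on $u$ the $d-1$ homogeneous linear conditions
\begin{equation}\label{interp}
\left(\frac{hu}{g}\right)^{(j)}(c)=0,\qquad j=1,\dots,d-1 .
\end{equation}
They say that $hu=\kappa g+O(t^d)$ for some constant $\kappa$. Hence $T(hu)=O(t^d)$, by the choice of $g$ and \eqref{ideal}. As $2s-1=-d$, the function
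$$R_u=t^sh\,H(t^shu)=t^{-d}h\,T(hu)$$
is then holomorphic at $c$.

\medskip
{\bf Step 3. Counting.} The polynomials of degree at most $N+1$ form a space of dimension $N+2$, and the points of $P$ contribute $N$ conditions \eqref{interp} in all. Therefore two linearly independent polynomials $p,q$ in this space satisfy all the conditions. The rational functions $R_p$ and $R_q$ have no poles and vanish at $\infty$, so they are zero.

Thus, on a disk disjoint from $P$, the functions $y_1=wp$ and $y_2=wq$ satisfy $2y''+\phi y=0$. It follows that $y_1'y_2-y_1y_2'$ has zero derivative, and so is a constant $C$. The map $f=p/q=y_1/y_2$ has $f'=C/y_2^2$, and $C\ne0$ because $f$ is not constant. By \eqref{sturm}, $S_f=-2y_2''/y_2=\phi$ on the disk, hence everywhere.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Part (a) is Corollary \ref{nec} (1). For (b), Corollary \ref{nec} (2) and \eqref{mobius} allow us to move the exceptional pole, if there is one, to $\infty$. In any case $\phi(z)dz^2$ has at worst a double pole at $\infty$, which means that $\phi(z)=O(z^{-2})$. Proposition \ref{global} gives a rational map $f$ with $S_f=\phi$.

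By Corollary \ref{nec} (1), the poles of $\phi(z)dz^2$ are exactly the critical points of $f$, and at each of them, the exceptional one included, $(C_e)$ holds with $e$ the local degree. Where $d_c$ was prescribed, the leading coefficient gives $1-e^2=1-d_c^2$, so $e=d_c$.
\end{proof}

\begin{example}
Let $P=\{c_1,\dots,c_N\}$ with all $d_{c_i}=2$, and let $r_i$ be the residue of $\phi$ at $c_i$. One can take $g=1+r_it/2$, and \eqref{interp} becomes
\begin{equation}\label{simple}
u'(c_i)=x_i\,u(c_i),\qquad x_i=\frac12\Big(r_i+\sum_{j\ne i}\frac1{c_i-c_j}\Big).
\end{equation}
For the function $\phi(z)=-3/(2z^2(z-1)^2)$ considered in \cite[Section 5]{CGRT}, the system is $u'(0)=-2u(0)$, $u'(1)=2u(1)$. Its solutions of degree at most $3$ are spanned by $z^2$ and $(z-1)^2$, and we recover the primitive $z^2/(z-1)^2$.
\end{example}

\begin{remark}
The passage from $Hy=0$ to an equation for polynomials is classical. The relations \eqref{simple} appear in \cite[Section 2.1]{EG} as consequences of that equation, whereas here they serve to define its solutions. The general device of defining a function by linear conditions, and then showing that an operator annihilates it because the image has too few poles, is familiar from the theory of Baker--Akhiezer functions \cite{K}. For second order difference equations, an analogous passage from finite local linear systems to a polynomial solution is due to Tarasov and Varchenko \cite[Section 3]{TV}. We do not know of an earlier proof of Theorem \ref{main} along these lines.
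\end{remark}

\section{Exceptional poles of higher order}

We keep the notation of Section 3. Formula \eqref{R} and Step 2 make no use of the behavior of $\phi$ at $\infty$, and remain valid for any entire function $u$.

\begin{proof}[\bf Proof of Theorem \ref{four}]
The functions $u=e^{\lambda z}p$, with $p$ a polynomial of degree at most $N$, form a space of dimension $N+1$. So one of them, with $p\ne0$, satisfies all the $N$ conditions \eqref{interp}. For this $u$, the rational function
$$e^{-\lambda z}R_u=\frac{2p''+4(\rho+\lambda)p'+(2\rho'+2\rho^2+4\lambda\rho+2\lambda^2+\phi)p}{W}$$
has no finite poles. It vanishes at $\infty$, since the coefficient of $p$ in the numerator is $O(1/z)$. Hence it is zero, and $y_1=e^{\lambda z}wp$ satisfies $Hy_1=0$.

(i) If $\lambda=0$, then $\sigma=y_1'/y_1=\rho+p'/p$ is rational and $O(1/z)$. Thus $\phi=-2(\sigma'+\sigma^2)=O(z^{-2})$, and Proposition \ref{global} applies. The last assertion follows from Theorem \ref{main} (a).

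(ii) If $\lambda\neq0$, the same argument with $-\lambda$ gives a solution $y_2=e^{-\lambda z}wq$ with $q\ne0$. The quotient $f=y_1/y_2=e^{2\lambda z}p/q$ is not constant, and $S_f=\phi$ as in Step 3.
\end{proof}

\section{Problems for further study}

Our argument is global. It avoids, and does not reprove, the results of \cite{CGRT} on primitives and holonomy of an arbitrary meromorphic germ. It also cannot extend unchanged to an exceptional pole of order five. Indeed $\phi(z)=z$ has no finite poles, while a comparison of degrees shows that $-2(\sigma'+\sigma^2)=z$ has no rational solution $\sigma$.

It would be interesting to find additional conditions under which the count succeeds for poles of higher order. One may also ask what interpolation yields on a compact Riemann surface of positive genus, where loops around the poles no longer generate the fundamental group of their complement.

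\end{document}
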